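\documentclass[reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\kk}{\mathsf k}
\newcommand{\Db}{\mathrm D^b}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
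\DeclareMathOperator{\GL}{GL}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Bogomolov--Gieseker type inequality at the Gepner point of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp Bogomolov--Gieseker type inequality for the Gepner stability condition of every smooth projective hypersurface, in every dimension. In degree $d$ it says that, among the nontrivial $d$-th roots of unity, the Hilbert series of a semistable object has its largest modulus at $e^{\pm2\pi i/d}$. Equality at any other root characterizes the residue field. On the quintic threefold this is an explicit quadratic inequality involving all four Chern characters.

We also extend the Gepner point to an explicit chamber of stability conditions. Every convex $d$-gon occurs as a central charge, and the regular $d$-gon gives the Gepner point.
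\end{abstract}

\maketitle

\section{Introduction}

The basic constraint on the Chern characters of a semistable sheaf is the following.

\begin{theorem}[Bogomolov--Gieseker inequality \cite{Bog,Gie}]
A torsion-free $H$-slope-semistable sheaf $E$ on a polarized complex projective manifold $(X,H)$ satisfies
\[
H^{\dim X-2}\bigl(\ch_1(E)^2-2\ch_0(E)\ch_2(E)\bigr)\geq0.
\]
\end{theorem}

For a Bridgeland stability condition, an inequality of Bogomolov--Gieseker (BG) type serves two purposes. It says which moduli spaces are empty, and it says how far the stability condition can be deformed. On threefolds near the large volume limit, this is the role of the inequality of Bayer--Macr\`i--Toda and its variants \cite{BMT,BMS,Li19,LLPZ}.

At the opposite end of the K\"ahler moduli space lies the Gepner point. Toda conjectured that it corresponds to a stability condition on graded matrix factorizations \cite{TodaMF}. For the quintic threefold this led him to a stronger BG inequality \cite{TodaQ}, which Xu proved in \cite{Xu} as a step towards constructing the Gepner point. The construction has since been carried out in general.

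To state the result, let $X=\{W=0\}\subset\PP^{n-1}_\C$ be a smooth hypersurface of degree $d\geq3$, and put $\zeta=e^{2\pi i/d}$. Let $\MF(W)$ be the category of graded matrix factorizations of $W$, with grading shift $\tau$. By Orlov's theorem \cite{Orl}, it is $\Db(X)$ for $n=d$ and the Kuznetsov component of $X$ for $n>d$.

\begin{theorem}[Aravena--Liu--Tevelev \cite{ALT}]\label{ALT}
The category $\MF(W)$ has a numerical stability condition $\sigma_G=(Z_G,\cP_G)$, with the support property on the numerical Grothendieck group, such that
\[
Z_G\circ\tau=\zeta Z_G,\qquad \tau\cP_G(\phi)=\cP_G(\phi+\tfrac2d).
\]
\end{theorem}

See also \cite{Wu} for Fano hypersurfaces of degrees $3$, $4$ and $6$, and \cite{OAI} for the quintic threefold. The support property in Theorem \ref{ALT} holds with an unspecified constant. Here we find a sharp inequality at $\sigma_G$, and an explicit region over which $\sigma_G$ deforms.

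An object $E\in\MF(W)$ is represented by a graded module over $\C[x_1,\dots,x_n]/(W)$, whose Hilbert series is a rational function $h(t)$. We put
\[
Z_j(E)\coloneqq h(\zeta^{-j}),\qquad 1\leq j\leq d-1.
\]
These numbers depend only on $E$, and $Z_G$ is a multiple of $Z_1$. Let $\kk$ be the residue field. We call the objects $\tau^a\kk[i]$ \emph{residue objects}. They satisfy $|Z_j|=1$ for all $j$.

\begin{theorem}[See Theorem \ref{MainTheorem}]\label{IntroA}
Every $\sigma_G$-semistable object $E$ satisfies
\[
|Z_j(E)|\leq|Z_1(E)|\qquad\text{for }2\leq j\leq d-2.
\]
The residue objects are stable, so each of these inequalities is sharp. If one of them is an equality, then $E$ is a direct sum of residue objects.
\end{theorem}

On the quintic threefold this reads as follows.

\begin{theorem}[See Corollary \ref{Quintic}]
Let $X\subset\PP^4_\C$ be a smooth quintic threefold and $E\in\Db(X)$ a $\sigma_G$-semistable object. Put $r=\rk(E)$, $c=H^2\ch_1(E)/H^3$, $e=H\ch_2(E)/H^3$ and $\chi=\chi(E)$. Then
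\[
55c^2+40re+100e^2+(20e-30c)\chi+4\chi^2\geq0.
\]
The stable objects giving equality are exactly the shifts of $\Omega^a_{\PP^4}(a)|_X$ for $0\leq a\leq4$.
\end{theorem}

Our second result concerns central charges in the span of $Z_1,\dots,Z_{d-1}$. Such a charge $Z$ is determined by the $d$ numbers $Z(\tau^a\kk)$, and these are subject only to having sum zero. So $Z$ is the same thing as a closed $d$-gon in the plane with these edges, and $Z_1$ is the regular $d$-gon.

\begin{theorem}[See Theorem \ref{PolygonTheorem} and Corollary \ref{LinearBG}]\label{IntroB}
Every strictly convex, positively oriented $d$-gon is the central charge of a stability condition on $\MF(W)$ for which all residue objects are stable. More precisely, the universal cover of the space of these polygons embeds as an open neighborhood of $\sigma_G$ in the space of stability conditions with central charge in the span of the $Z_j$.
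\end{theorem}

Neither the inequalities nor the chamber depend on $n$ or on $W$. The chamber reaches the loci where a residue object becomes massless. In the Calabi--Yau case one of these objects is $\cO_X$, as expected at a conifold point.

Both proofs rest on the Koszul complex of $x_1,\dots,x_n$. It shows that a stable object $E$ with $\Hom(E,\tau E)=0$ is a residue object. For Theorem \ref{IntroA}, we show that a minimal counterexample stays stable over a disc of stability conditions, and that somewhere on this disc the phase of $\tau E$ falls below that of $E$. For Theorem \ref{IntroB}, we show that $\tau$ raises phases by an amount between $0$ and $1$ as long as the polygon is convex. This allows the central charge to move from $Z$ to $Z+t\,Z\circ\tau$ for every $t$ with $\Im t<0$. Such moves suffice to run backwards a linear flow that makes every convex polygon affinely regular in the limit.

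Several ingredients come from earlier work. Induction on a discriminant is used as in \cite{BMS,Li19,Xu}. Lemma \ref{Koszul} is the standard argument that the residue field generates; compare \cite{Dyc}. The comparison of a stability condition with its twist is an analogue of the Bayer property of \cite{Li26}, and Corollary \ref{LinearBG} is modeled on \cite{LiReal}. For $W=x^d$ the category is that of the $A_{d-1}$ quiver, where the relation between stability conditions and convex polygons is known \cite{Qiu}. Studying polygons through their Fourier coefficients is classical \cite{Sch}. As far as we know, Theorems \ref{IntroA} and \ref{IntroB} are new already for the quintic threefold. From \cite{ALT} we use only Theorem \ref{ALT}.

Our inequalities concern Bridgeland semistable objects. We do not determine the optimal BG inequality for slope-stable sheaves on the quintic; see Remark \ref{FinalRemark}.

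\section{Preliminary}

Throughout, $W\in S=\C[x_1,\dots,x_n]$ is a form of degree $d\geq3$ defining a smooth hypersurface.

\subsection{Stability conditions: notation and conventions}

We follow \cite{Bri} and \cite[Appendix A]{BMS}. Fix a triangulated category and a class map $v$ from its Grothendieck group to a lattice $\Lambda$. Let $\Stab$ be the space of stability conditions $\sigma=(Z,\cP)$ with $Z\in\Hom(\Lambda,\C)$ that have the \textbf{support property}: $\|v(E)\|\leq C|Z(E)|$ for all semistable $E$. We write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors $E_i$ of $E$, and $m(E)=\sum|Z(E_i)|$ for its \textbf{mass}.

We use the following standard facts. The map $\sigma\mapsto Z$ is a local homeomorphism. Semistable objects have finite Jordan--H\"older filtrations. For a fixed object, semistability is closed and stability is open. The masses for two stability conditions in one connected component agree up to a factor bounded independently of the object \cite[Section 8]{Bri}. The group $\C$ and the universal cover of $\GL_2^+(\R)$ act on $\Stab$.

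\begin{theorem}[{\cite[Proposition A.5]{BMS}, \cite[Theorem 1.2]{Bay}}]\label{Deformation}
Let $\sigma=(Z,\cP)\in\Stab$. Let $Q$ be a quadratic form on $\Lambda_\R$ that is negative definite on $\ker Z$ and nonnegative on $\sigma$-semistable objects. Let $U$ be the connected component containing $Z$ of the set of charges on whose kernel $Q$ is negative definite. Then the component of the preimage of $U$ containing $\sigma$ is a covering space of $U$, and $Q$ is nonnegative on the semistable objects of each of its points.
\end{theorem}

\subsection{Matrix factorizations}

We identify $\MF(W)$ with the bounded derived category of finitely generated graded $S/(W)$-modules, modulo perfect complexes \cite{Orl}. It is a Hom-finite Krull--Schmidt category with $\tau M=M(1)$ and $\tau^d\cong[2]$. Every object is the cokernel of a factorization whose entries have positive degree; we call this factorization minimal.

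Let $h_M(t)$ be the Hilbert series of a complex $M$, with alternating signs. Then $(1-t)^nh_M(t)$ is a Laurent polynomial vanishing at $t=1$. It is divisible by $1-t^d$ if $M$ is perfect. We obtain a class map
\[
v(E)\coloneqq(1-t)^nh_E(t)\in\Z[t]/(t^d-1),
\]
and we let $\Lambda$ be its image. A minimal factorization shows that the coefficients of $v(E)$ are the Euler characteristics $\chi(E,\tau^a\kk)$. So $\Lambda$ is a quotient of the numerical Grothendieck group.

The lattice $\Lambda$ has rank $d-1$, and $Z_1,\dots,Z_{d-1}$ is a basis of $\Hom(\Lambda,\C)$. Writing $\kk_a=\tau^a\kk$, we have
\begin{equation}\label{Relations}
Z_j\circ\tau=\zeta^jZ_j,\qquad Z_{d-j}=\overline{Z_j},\qquad Z_j(\kk_a)=\zeta^{ja},\qquad 1+\tau+\dots+\tau^{d-1}=0\ \text{ on }\Lambda.
\end{equation}

The minimal factorization of $\kk$ is built on the Koszul complex. Mapping it to $\kk$ and using $d\geq3$, one finds that $\Hom(\kk,\kk)=\C$ and that, for residue objects $T$ and $T'$,
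\begin{equation}\label{HomResidue}
\Hom(T,T')\neq0\quad\Longrightarrow\quad T'\cong\tau^{-m}T[m]\ \text{ for some }0\leq m\leq n.
\end{equation}

\subsection{Useful lemmas}

\begin{lemma}\label{Koszul}
For every $E\in\MF(W)$ there is a triangle $J\to E\to E_0$ such that
\begin{enumerate}[(a)]
\item $E_0$ is a finite direct sum of residue objects;
\item $J$ is an iterated extension of the objects $(\tau^{-m}E[m-1])^{\oplus\binom nm}$, $1\leq m\leq n$.
\end{enumerate}
If all the maps $x_i\colon\tau^{-1}E\to E$ vanish, then $E$ is a direct sum of residue objects. This holds in particular if $\Hom(E,\tau E)=0$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex of $x_1,\dots,x_n$ over $S$, and put $E_0=E\otimes_SK$. The filtration of $K$ by its terms gives (b). Represent $E$ by a minimal factorization. As $K$ resolves $\kk$, the object $E_0$ is isomorphic to the factorization $E\otimes_S\kk$. Both of its differentials vanish, which gives (a).

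The complex $K$ is the tensor product of the complexes $K(x_i)=[S(-1)\to S]$. If $x_i$ vanishes on $E$, then $E$ is a summand of $E\otimes K(x_i)$. If this holds for all $i$, then $E$ is a summand of $E_0$ by induction. Residue objects are indecomposable, so the last assertion follows.
\end{proof}

For a stability condition $\sigma$, put
\[
\delta(\sigma)\coloneqq\sup\{\phi^+(\tau E)-\phi(E)\mid E\text{ semistable}\}.
\]
This changes by at most $2\epsilon$ when the slicing moves a distance $\epsilon$. For every nonzero $F$ we have
\begin{equation}\label{DeltaDual}
\phi^-(\tau^{-1}F)\geq\phi^-(F)-\delta(\sigma).
\end{equation}
Indeed, if $G$ is the last HN factor of $\tau^{-1}F$, then $\Hom(F,\tau G)\neq0$.

\begin{lemma}\label{StableFactor}
Suppose that $\delta(\sigma)<1$. Then every stable subobject $T$ of the first HN factor of $\kk_a$ is a residue object.
\end{lemma}

\begin{proof}
Let $\phi$ be the phase of $T$. In the triangle $T\to\kk_a\to G$ we have $G\in\cP(\leq\phi)$. Since $x_i$ vanishes on $\kk_a$, the map $x_i\colon\tau^{-1}T\to T$ factors through $G[-1]\in\cP(\leq\phi-1)$. It is zero, because $\phi^-(\tau^{-1}T)>\phi-1$ by \eqref{DeltaDual}. Now apply Lemma \ref{Koszul}.
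\end{proof}

\begin{lemma}\label{Normalization}
The residue objects are $\sigma_G$-stable, and $Z_G=Z_G(\kk)Z_1$.
\end{lemma}

\begin{proof}
We have $\delta(\sigma_G)=2/d<1$. By Lemma \ref{StableFactor} one residue object is stable, and hence all are. The functionals $Z_G$ and $Z_G(\kk)Z_1$ agree on residue objects. They therefore agree on $[E_0]=(1-\tau^{-1})^n[E]$ for every $E$. Both are eigenvectors of $\tau$ with eigenvalue $\zeta\neq1$, so they agree on $E$.
\end{proof}

Using the $\C$-action, we assume from now on that $Z_G=Z_1$. We regard $\sigma_G$ as a point of the space $\Stab$ defined by $\Lambda$.

\section{Phase bounds for the grading shift}

This section provides the main input for Theorem \ref{IntroB}: over a convex polygon, $\tau$ moves phases forward by less than $1$.

\begin{definition}[\textbf{Convex charges}]
For $Z\in\Hom(\Lambda,\C)$ write $z_a=Z(\kk_a)$. Let $\Conv$ be the open set of charges for which all $z_a$ are nonzero and
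\[
\theta_a\coloneqq\tfrac1\pi\arg(z_{a+1}/z_a)\in(0,1),\qquad\theta_0+\dots+\theta_{d-1}=2.
\]
Let $\cU$ be the connected component of the preimage of $\Conv$ in $\Stab$ that contains $\sigma_G$.
\end{definition}

The possible angles $(\theta_a)$ form a convex set. For given angles and $z_0=1$, the possible edge lengths form a nonempty open convex subset of an affine space of dimension $d-3$. Hence $\Conv$ is the product of $\C^*$ and a contractible space.

\begin{lemma}\label{Signs}
Let $(b_a)_{a\in\Z/d}$ be real numbers with sum zero, not all zero. Suppose they are nonnegative on a cyclic interval and nonpositive on its complement. Then $\sum_ab_a\zeta^{-a}\neq0$.
\end{lemma}

\begin{proof}
There is a real affine function $\ell$ on $\C$ such that $\ell(\zeta^a)$ is positive on the interval and negative on its complement. Then $\sum b_a\ell(\zeta^a)>0$. This is impossible if both $\sum b_a$ and $\sum b_a\zeta^{-a}$ vanish.
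\end{proof}

\begin{lemma}\label{Polygons}
Let $Z=\sum_j\alpha_jZ_j\in\Conv$. Then
\begin{enumerate}[(a)]
\item $|\alpha_1|>|\alpha_{d-1}|$;
\item $Z\circ e^{u\tau}\in\Conv$ for all $u\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|\lambda|=1$, apply Lemma \ref{Signs} to $b_a=\Im(\lambda z_a)$. It gives $\lambda\alpha_1\neq\overline{\lambda\alpha_{d-1}}$. Hence $|\alpha_1|\neq|\alpha_{d-1}|$. The claim follows because $\Conv$ is connected and contains $Z_1$.

(b) For $s>0$, the charge $Z\circ(1+s\tau)$ has edges $z_a+sz_{a+1}$. Their arguments increase strictly and make one full turn. No step can be $\pi$ or more, since the edges would then lie in a closed half-plane, with one of them in its interior, and could not sum to zero. So $1+s\tau$ preserves $\Conv$.

It follows that the automorphism $e^{u\tau}=\lim(1+u\tau/N)^N$ maps $\Conv$ onto an open subset of its closure. The quadratic forms $\Im(\overline z_az_{a+1})$ are nonnegative on this closure. They are indefinite, so they take negative values near each of their zeros. Hence they are positive on the image of $\Conv$, and this image lies in $\Conv$.
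\end{proof}

The next lemma turns an upper bound on the phase shift into a lower bound.

\begin{lemma}\label{LowerBound}
Suppose that $\delta(\sigma)\leq1$, and that the $\kk_a$ are semistable with $\phi(\kk_a)\leq\phi(\kk_{a+1})$. Then $\tau\cP(\phi)\subset\cP[\phi,\phi+1]$ for all $\phi$.
\end{lemma}

\begin{proof}
Let $E\in\cP(\phi)$ and $G\in\cP(<\phi)$. We must show that $\Hom(\tau E,G)=0$. Take the triangle $J\to\tau E\to(\tau E)_0$ of Lemma \ref{Koszul}. The object $J$ is built from the objects $\tau^{-m}E[m]$ with $m\geq0$, so $J\in\cP(\geq\phi)$ by \eqref{DeltaDual}. Every map $\tau E\to G$ therefore factors through $(\tau E)_0$.

If such a map is nonzero, there is a residue object $T$ with $\Hom(\tau E,T)\neq0$ and $\Hom(T,G)\neq0$. Then $\phi\leq\phi(\tau^{-1}T)\leq\phi(T)<\phi$, a contradiction.
\end{proof}

Conversely, the lower bound makes the upper bound strict. The idea is that a jump by $1$ would force the charges of all the twists of some object to lie on one line.

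\begin{lemma}\label{UpperBound}
Let $\sigma\in\cU$ satisfy $\tau\cP(\phi)\subset\cP[\phi,\phi+1]$ for all $\phi$. Then $\delta(\sigma)<1$.
\end{lemma}

\begin{proof}
Arguing as for \eqref{DeltaDual}, the hypothesis gives $\phi^\pm(E)\leq\phi^\pm(\tau E)\leq\phi^\pm(E)+1$ for all $E\neq0$. Since $\tau^d=[2]$, also
\begin{equation}\label{AtMostTwo}
\phi^\pm(E)\leq\phi^\pm(\tau^lE)\leq\phi^\pm(E)+2\qquad(0\leq l\leq d).
\end{equation}
The functor $\tau$ preserves the $\sigma_G$-mass, so $\tau^{\pm1}$ changes the $\sigma$-mass by a bounded factor.

Suppose that $\delta(\sigma)=1$. Choose semistable objects $E_\nu$ with $\phi^+(\tau E_\nu)-\phi(E_\nu)\to1$. After shifting, passing to a subsequence and rotating $\sigma$, we may assume $\phi(E_\nu)\to0$. Let $F_\nu\to\tau E_\nu\to G_\nu$ be the triangle given by the first HN factor, and put $X_\nu=\tau^{-1}F_\nu$. The triangle $\tau^{-1}G_\nu[-1]\to X_\nu\to E_\nu$ and the bounds above give
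\[
\phi(F_\nu)-1\leq\phi^-(X_\nu)\leq\phi^+(X_\nu)\leq\phi(E_\nu).
\]
So all phases of $X_\nu$ tend to $0$, and the phase of $\tau X_\nu$ tends to $1$.

\smallskip
\emph{Step 1: limit supports.} Put $\mu_\nu=m(X_\nu)$. Consider sequences $Y=(Y_\nu)$ of objects with bounded phases and with $m(Y_\nu)=O(\mu_\nu)$. Put an atom of weight $|Z|/\mu_\nu$ at the phase of each HN factor of $Y_\nu$. Let $m_Y$ be the weak limit of these measures along a fixed nonprincipal ultrafilter, and let $\supp Y\subset\R$ be its support. It is empty if and only if $\supp\tau Y$ is empty.

Let $\mathcal H_\theta$ be the cohomology functor of the heart $\cP(\theta,\theta+1]$. Then
\[
\int_\theta^{\theta+1}\sin\pi(\phi-\theta)\,dm_Y(\phi)=\lim_\nu\ \mu_\nu^{-1}\Im\bigl(e^{-i\pi\theta}Z(\mathcal H_\theta Y_\nu)\bigr).
\]
The right side is subadditive on triangles, by the long exact sequence. The left side vanishes exactly when $\supp Y$ misses $(\theta,\theta+1)$. This proves (i) below. For (ii), split $Y$ into its part with phases near $[p,q]$ and two parts with empty support, and apply (i) and the phase bounds above.
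\begin{enumerate}[(i)]
\item If the supports of the outer terms of a triangle miss an open interval of length at least $1$, then so does the support of the middle term.
\item If $\supp Y\subset[p,q]$, then $\supp\tau Y\subset[p,q+1]$. For $0\leq l\leq d$ we have $\supp\tau^lY\subset[p,q+2]$ and $\supp\tau^{-l}Y\subset[p-2,q]$.
\end{enumerate}

\emph{Step 2: flat sequences.} Call $Y$ \emph{flat} if $\supp\tau^lY\subset\Z$ for all $l$. The sequence $X$ is flat. Indeed, $\supp X=\{0\}$ and $\supp\tau X=\{1\}$, so $\supp\tau^lX\subset[1,2]$ for $1\leq l\leq d$. By \eqref{Relations} we have $\sum_{l=1}^d\Im Z(\tau^lX_\nu)=0$. Since $\sin\pi\phi<0$ on $(1,2)$, none of these supports meets $(1,2)$.

Let $Y$ be flat and $p\in\Z$. Let $A\to Y\to B$ be the HN truncation at the phase $p-\frac12$, so that $\supp A\subset[p,\infty)$ and $\supp B\subset(-\infty,p-1]$. We claim that $A$ and $B$ are flat. For $0\leq l\leq d$, (ii) gives
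\[
\supp\tau^lA\subset[p,\infty),\qquad\supp\tau^lB[-1]\subset(-\infty,p].
\]
By (i) for the triangle $\tau^lB[-1]\to\tau^lA\to\tau^lY$, the support of $\tau^lA$ misses $(q,q+1)$ for every integer $q\geq p$. So $A$ is flat, and then $B$ is flat by (i).

\smallskip
\emph{Step 3: a minimal flat sequence.} Choose a flat $Y$ with $\supp Y=\{0\}$ and $\supp\tau^lY=\{2\}$, where $l\geq1$ is as small as possible. The sequence $X$ shows that $l\leq d$, and (ii) shows that $l\geq2$. Let $0<i<l$. Then $\supp\tau^iY\subset\{0,1,2\}$.

Suppose it contains $2$. Take the truncation $A\to\tau^iY\to B$ with $p=2$, so that $\supp A=\{2\}$. By (ii), $\supp\tau^{-i}A\subset[0,\infty)$. By the triangle $\tau^{-i}B[-1]\to\tau^{-i}A\to Y$, it also lies in $(-\infty,0]$. So $\tau^{-i}A$ contradicts the minimality of $l$.

Suppose it contains $0$. Take the truncation with $p=1$, so that $\supp B=\{0\}$. By (ii), $\supp\tau^{l-i}B\subset(-\infty,2]$. By the triangle $\tau^lY\to\tau^{l-i}B\to\tau^{l-i}A[1]$, it also lies in $[2,\infty)$. So $B$ contradicts the minimality of $l$.

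Therefore $\supp\tau^iY=\{1\}$ for $0<i<l$. By (ii), $\supp\tau^iY=\{2\}$ for $l\leq i\leq d$.

\smallskip
\emph{Step 4: conclusion.} The limit $w=\lim v(Y_\nu)/\mu_\nu\in\Lambda_\R$ exists by the support property. The numbers $b_i=Z(\tau^iw)$ are real, negative for $0<i<l$, positive for $l\leq i\leq d$, and have sum zero. Write $Z=\sum\alpha_jZ_j$. Then
\[
\sum_ib_i\zeta^{-i}=d\,\alpha_1Z_1(w),\qquad\sum_ib_i\zeta^{i}=d\,\alpha_{d-1}\overline{Z_1(w)}.
\]
These two sums are complex conjugate, and they are nonzero by Lemma \ref{Signs}. Hence $|\alpha_1|=|\alpha_{d-1}|$, contradicting Lemma \ref{Polygons}(a).
\end{proof}

\begin{proposition}\label{PhaseBound}
For every $\sigma\in\cU$, the objects $\kk_a$ are stable with $\phi(\kk_{a+1})-\phi(\kk_a)=\theta_a$, and $\tau\cP(\phi)\subset\cP[\phi,\phi+1)$ for all $\phi$.
\end{proposition}

\begin{proof}
Let $\cU'\subset\cU$ be the set where $\delta<1$ and the $\kk_a$ are stable with these phase differences. It is open, and it contains $\sigma_G$ by Lemma \ref{Normalization}.

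Let $\sigma\in\cU$ lie in its closure. Then $\delta(\sigma)\leq1$, and the $\kk_a$ are semistable with phase differences $\theta_a$. Lemmas \ref{LowerBound} and \ref{UpperBound} give $\delta(\sigma)<1$. By Lemma \ref{StableFactor}, a stable subobject $T\subset\kk_a$ of the same phase is a residue object. So $\kk_a\cong\tau^{-m}T[m]$ by \eqref{HomResidue}. The difference $\phi(\kk_a)-\phi(T)$ is then a sum of $m$ positive numbers of the form $1-\theta_b$. Hence $m=0$ and $\kk_a$ is stable.

Thus $\cU'=\cU$. The last assertion follows from Lemma \ref{LowerBound}.
\end{proof}

\section{Bogomolov--Gieseker type inequalities on hypersurfaces and quintic threefolds}

We first prove the inequality at the Gepner point, which uses only Section 2. We then construct the chamber of convex polygons, and finally specialize to the quintic.

\subsection{Inequality at the Gepner point}

Fix $2\leq j\leq d-2$ and put $\eta=\zeta^{j-1}$. Let
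\[
R\coloneqq\sup\{|Z_j(E)|/|Z_1(E)|\mid E\text{ is }\sigma_G\text{-semistable}\}.
\]
This is finite by the support property, and $R\geq1$ because $\kk$ is stable. For $a\in\C$ put $Z^a=Z_1+aZ_j$.

\begin{lemma}\label{Disc}
Let $0<\rho<1/R$. There is a continuous family $\sigma_a=(Z^a,\cP_a)$ for $|a|\leq\rho$, with $\sigma_0=\sigma_G$, such that:
\begin{enumerate}[(a)]
\item every $\sigma_a$-semistable object satisfies $|Z_j|\leq R|Z_1|$;
\item $\tau\cP_{\eta a}(\phi)=\cP_a(\phi+\frac2d)$;
\item there is an integral quadratic form $Q_0$ on $\Lambda$ that is positive on all $\sigma_a$-semistable objects, and $Q_0(E_i)<Q_0(E)$ whenever $E_i$ is a Jordan--H\"older factor of a strictly $\sigma_a$-semistable object $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a support constant for $\sigma_G$. For $\epsilon>0$ with $(R^2+\epsilon)\rho^2\leq1$, consider
\[
Q=(R^2+\epsilon)|Z_1|^2-|Z_j|^2-\epsilon C^{-2}\|\cdot\|^2.
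\]
This form is nonnegative on $\sigma_G$-semistable objects and negative definite on $\ker Z^a$ for $|a|\leq\rho$. Theorem \ref{Deformation} gives the family, and letting $\epsilon\to0$ gives (a).

We have $Z^a\circ\tau=\zeta Z^{\eta a}$. So the slicings $\cP_{\eta a}(\phi)$ and $\tau^{-1}\cP_a(\phi+\frac2d)$ define two continuous lifts of $a\mapsto Z^{\eta a}$. They agree at $a=0$, which gives (b).

For (c), choose a rational form $Q_0$ close to $Q$ with $Q_0-Q$ positive definite, and clear denominators. By compactness we may assume that $Q_0$ is still negative definite on every $\ker Z^a$. The classes of the $E_i$ lie in the subspace where $Z^a\in\R Z^a(E)$. On this subspace $Q_0$ has exactly one positive direction. The classes lie in its positive cone, on one side of $\ker Z^a$, so they pair positively with each other. Hence $Q_0(E)>\sum Q_0(E_i)$.
\end{proof}

We need one elementary observation. For $|u|<1$ put
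\[
g(u)=\tfrac{2\pi}d+\arg(1+\eta u)-\arg(1+u),
\]
using principal arguments. Let $\beta=2\pi(j-1)/d$. If $u$ tends to $e^{it}$ with $\pi-\beta<t<\pi$, then
\[
g(u)\longrightarrow\frac{2\pi}d+\frac{t+\beta-2\pi}2-\frac t2=\frac{\pi(j+1-d)}d<0.
\]
So we may fix $u_0$ with $g(u_0)<0$ and $\gamma\coloneqq|u_0|<1$.

\begin{lemma}\label{EverywhereStable}
In the setting of Lemma \ref{Disc}, let $E$ be $\sigma_a$-semistable for all $|a|\leq\rho$. If $\rho|Z_j(E)|\geq\gamma|Z_1(E)|$, then $E$ is a direct sum of residue objects.
\end{lemma}

\begin{proof}
Put $\mu=Z_j(E)/Z_1(E)$. Then $\rho|\mu|<1$, and the phase of $E$ is $\phi_a(E)=\phi_0(E)+\frac1\pi\arg(1+a\mu)$. By Lemma \ref{Disc}(b), the object $\tau E$ is $\sigma_a$-semistable, and
\[
\phi_a(\tau E)-\phi_a(E)=\tfrac1\pi g(a\mu).
\]
The point $a=u_0/\mu$ lies in the disc, and there this difference is negative. Hence $\Hom(E,\tau E)=0$, and Lemma \ref{Koszul} applies.
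\end{proof}

\begin{theorem}\label{MainTheorem}
Let $2\leq j\leq d-2$ and let $E$ be $\sigma_G$-semistable. Then $|Z_j(E)|\leq|Z_1(E)|$. If equality holds, then $E$ is a direct sum of residue objects.
\end{theorem}

\begin{proof}
For a $\sigma_a$-semistable object $F$ put $w(F)=Z_j(F)/Z^a(F)$. If $F_i$ are its Jordan--H\"older factors, then $w(F)$ is a convex combination of the $w(F_i)$ with positive weights. For $R'>0$,
\begin{equation}\label{RoundDisc}
|Z_j(F)|\leq R'|Z_1(F)|\quad\Longleftrightarrow\quad|w(F)|\leq R'|1-a\,w(F)|.
\end{equation}
When $R'|a|<1$, the right side says that $w(F)$ lies in a certain closed round disc.

Suppose that $R>1$. Choose $\rho$ with $\gamma/R<\rho<1/R$, and put $R'=\max(1,\gamma/\rho)<R$. Call an object \emph{bad} if it is $\sigma_a$-semistable for some $|a|\leq\rho$ and satisfies $|Z_j|>R'|Z_1|$. Bad objects exist by the definition of $R$. Let $F$ be one with $Q_0(F)$ minimal.

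If $F$ were strictly semistable at some point of the disc, then by \eqref{RoundDisc} one of its Jordan--H\"older factors would be bad. This contradicts Lemma \ref{Disc}(c). So $F$ is stable wherever it is semistable. This locus is nonempty, open and closed, and so it is the whole disc. By Lemma \ref{EverywhereStable}, $F$ is a residue object. Then $|Z_j(F)|=|Z_1(F)|$, so $F$ is not bad. This contradiction shows that $R=1$.

Now suppose that $|Z_j(E)|=|Z_1(E)|$, and take $\rho=\gamma$. Let $E$ be $\sigma_a$-semistable, with Jordan--H\"older factors $E_i$. By Lemma \ref{Disc}(a), all the $w(E_i)$ lie in the round disc \eqref{RoundDisc} for $R'=1$. The point $w(E)$ lies on its boundary, so $w(E_i)=w(E)$ for all $i$. Thus all the $E_i$ have the same ratio $Z_j/Z_1$. Near $a$ they remain stable with equal phases, so $E$ remains semistable. The locus where $E$ is semistable is therefore open and closed, and Lemma \ref{EverywhereStable} applies.
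\end{proof}

\subsection{Stability conditions from convex polygons}

\begin{lemma}\label{LinearStep}
Let $\sigma=(Z,\cP)\in\cU$ and let $t\in\C$ with $\Im t<0$. Then the segment $Z\circ(1+st\tau)$, $0\leq s\leq1$, lifts to a path in $\Stab$ starting at $\sigma$.
\end{lemma}

\begin{proof}
By Proposition \ref{PhaseBound}, the quadratic form $q(v)=\Im\bigl(Z(\tau v)\overline{Z(v)}\bigr)$ is nonnegative on semistable objects. Let $C$ be a support constant for $\sigma$. Then
\[
Q=\frac{C^2|t|^2}{|\Im t|}\,q+C^2|Z|^2-\|\cdot\|^2
\]
is nonnegative on semistable objects too. If $Z(v)=-stZ(\tau v)$, then $q(v)=-s|\Im t|\,|Z(\tau v)|^2$, and so
\[
Q(v)=C^2|t|^2(s^2-s)|Z(\tau v)|^2-\|v\|^2\leq-\|v\|^2.
\]
Now apply Theorem \ref{Deformation}.
\end{proof}

Note that the length of the segment does not depend on the support constant of $\sigma$.

\begin{theorem}\label{PolygonTheorem}
The map $\cU\to\Conv$ is the universal covering. In particular, $\cU$ is contractible, and $\cU/\C$ is the space of strictly convex, positively oriented, labeled $d$-gons up to similarity. All residue objects are stable at every point of $\cU$.
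\end{theorem}

\begin{proof}
The last assertion is part of Proposition \ref{PhaseBound}. We show that every path $(Z^{(s)})_{0\leq s\leq1}$ in $\Conv$ with $Z^{(0)}=Z_1$ lifts to a path starting at $\sigma_G$.

Let $V$ be the affine space $Z_1+\langle Z_2,\dots,Z_{d-2}\rangle$. A charge $\sum\alpha_jZ_j$ with $|\alpha_1|>|\alpha_{d-1}|$ can be written uniquely as $A\circ Z'$, with $A\in\GL_2^+(\R)$ and $Z'\in V$. Here $A(z)=\alpha_1z+\alpha_{d-1}\overline z$. Choose a small open ball $B\subset V$ around $Z_1$ that lifts to $\cU$ through $\sigma_G$. Then $\mathcal N=\GL_2^+(\R)\cdot B$ is open. By the group action, paths in $\mathcal N$ starting on $\C^*Z_1$ lift to paths in $\cU$ starting on $\C\cdot\sigma_G$.

We have
\[
\Bigl(\sum_j\alpha_jZ_j\Bigr)\circ e^{u\tau}=\sum_j\alpha_je^{u\zeta^j}Z_j,
\]
and $\Re\zeta^j<\Re\zeta$ for $2\leq j\leq d-2$. By Lemma \ref{Polygons}(a) and compactness, there is $u_1>0$ with $Z^{(s)}\circ e^{u_1\tau}\in\mathcal N$ for all $s$. By Lemma \ref{Polygons}(b), the charges $Z^{(s)}\circ e^{u\tau}$ with $0\leq u\leq u_1$ form a compact subset of $\Conv$.

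Put $t=-(u_1+i\epsilon)/N$, and define
\[
Z^{(s)}_m=Z^{(s)}\circ(1+t\tau)^{m-N},\qquad0\leq m\leq N.
\]
Let $\epsilon>0$ tend to $0$ and $N$ tend to infinity. The broken line through $Z^{(s)}_0,\dots,Z^{(s)}_N=Z^{(s)}$ then converges, uniformly in $s$, to the curve $Z^{(s)}\circ e^{u\tau}$ traversed from $u=u_1$ to $u=0$. So we may fix $\epsilon$ and $N$ such that all these broken lines lie in $\Conv$ and start in $\mathcal N$.

Lift the path $s\mapsto Z^{(s)}_0$ to $\cU$, starting on $\C\cdot\sigma_G$. For each $s$, apply Lemma \ref{LinearStep} $N$ times. Each lifted segment lies over $\Conv$, and hence in $\cU$, so the lemma applies again at its endpoint. In this way every broken line is lifted. The map $\Stab\to\Hom(\Lambda,\C)$ is a local homeomorphism of Hausdorff spaces, so the lifts depend continuously on $s$. Their endpoints form a lift of the path $Z^{(s)}$.

For $s=0$ the broken line lies in $\C^*Z_1$. Its lift therefore ends at an even shift of $\sigma_G$. Undoing this shift gives the required lift.

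Since $\cU$ is path connected, it follows that paths in $\Conv$ lift from every point of $\cU$. Hence $\cU\to\Conv$ is a covering. The group $\pi_1(\Conv)\cong\Z$ is generated by a full rotation, which acts on $\cU$ as $[2]$. No nonzero power of $[2]$ fixes a stability condition, so the covering is universal.
\end{proof}

This gives explicit linear inequalities for the semistable objects throughout the chamber.

\begin{corollary}\label{LinearBG}
Let $\sigma=(Z,\cP)\in\cU$ and $0\neq E\in\cP(\phi)$. Put $b_a=\Im(e^{-i\pi\phi}Z(\kk_a))$. Then $v(E)$ is a nonnegative linear combination of the $d$ classes
\[
w_a=b_{a+1}v(\kk_a)-b_av(\kk_{a+1}),\qquad a\in\Z/d.
\]
\end{corollary}

\begin{proof}
Rotate $\sigma$ so that $\phi=0$. For a real functional $L$ on $\Lambda$, the edges $z_a$ of $L+i\Im Z$ satisfy $\Im(\overline z_az_{a+1})=L(w_a)$. So the functionals that are positive on all $w_a$ form an open convex cone containing $\Re Z$. On this cone the total turning angle is constant, and $L+i\Im Z\in\Conv$.

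For such an $L$, lift the segment from $Z$ to $L+i\Im Z$ by Theorem \ref{PolygonTheorem}. The imaginary part is constant along it. Wherever $E$ is semistable of phase $0$, its stable factors therefore remain stable of phase $0$ nearby. So $E$ is semistable of phase $0$ along the whole segment, and $L(E)>0$. The claim follows by duality of polyhedral cones.
\end{proof}

\subsection{Inequality on quintic threefolds}

Let $n=d$ and let $H$ be the hyperplane class. We use Orlov's equivalence $\Db(X)\cong\MF(W)$ given by $E\mapsto\bigoplus_{i\geq1}R\Gamma(X,E(iH))$. It sends $\cO_X$ to the irrelevant ideal, which is isomorphic to $\kk[-1]$. The functor $\tau$ corresponds to tensoring by $\cO_X(H)$, followed by the spherical twist at $\cO_X$; see \cite{TodaQ,ALT}. Thus $Z_j(E)$ is the value at $t=\zeta^{-j}$ of the rational function $\sum_{i\geq1}\chi(E(iH))t^i$. By Riemann--Roch,
\begin{equation}\label{ChargeCY}
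Z_j(E)=-\int_X\frac{\ch(E)\operatorname{td}(X)}{1-\zeta^je^{-H}}.
\end{equation}
So Theorem \ref{MainTheorem} gives explicit quadratic inequalities between Chern characters on every Calabi--Yau hypersurface of dimension at least $2$.

\begin{corollary}\label{Quintic}
Let $X$ be a smooth quintic threefold and let $E\in\Db(X)$ be $\sigma_G$-semistable. With $r,c,e,\chi$ as in the introduction,
\begin{equation}\label{QuinticInequality}
55c^2+40re+100e^2+(20e-30c)\chi+4\chi^2\geq0.
\end{equation}
The stable objects giving equality are exactly the shifts of $\Omega^a_{\PP^4}(a)|_X$ for $0\leq a\leq4$.
\end{corollary}

\begin{proof}
Put $a_1=\frac{5+\sqrt5}2$ and $a_2=\frac{5-\sqrt5}2$, so that $a_j=5/(4\sin^2\frac{\pi j}5)$. Expanding \eqref{ChargeCY} gives
\begin{equation}\label{ChargeQuintic}
-Z_j(E)=r+\tfrac12\chi+a_je+\tfrac i2\cot\tfrac{\pi j}5\,(\chi-a_jc),\qquad j=1,2.
\end{equation}
Hence
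\[
|Z_j(E)|^2=(r+\tfrac12\chi+a_je)^2+\tfrac1{20}(4a_j-5)(\chi-a_jc)^2.
\]
Using $a_1+a_2=a_1a_2=5$, we find that $|Z_1(E)|^2-|Z_2(E)|^2$ is $\sqrt5/20$ times the left side of \eqref{QuinticInequality}. The exterior powers of the Euler sequence give $\tau^a\cO_X\cong\Omega^a_{\PP^4}(a)|_X[a]$ for $0\leq a\leq4$. Now apply Theorem \ref{MainTheorem} and Lemma \ref{Normalization}.
\end{proof}

As an application, no semistable object has a central charge of smaller modulus than that of $\cO_\ell(-1)$, where $\ell\subset X$ is a line. The proof needs both the sharp constant and the equality case.

\begin{corollary}
On a smooth quintic threefold, every $\sigma_G$-semistable object $E$ satisfies
\[
|Z_1(E)|\geq\frac{5+\sqrt5}{10}=|Z_1(\cO_\ell(-1))|.
\]
\end{corollary}

\begin{proof}
The Hilbert polynomial of $E$ is an integral combination of those of $\cO_X$, $\cO_X(-H)$, $\cO_\ell(-1)$ and a point. It follows that $y=(1-\zeta)^2Z_1(E)$ is a nonzero element of $\Z[\zeta]$, and that $Z_2(E)$ is a Galois conjugate of $Z_1(E)$. If $N$ is the norm of $y$, then $|Z_1(E)Z_2(E)|=\sqrt N/5$.

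If $N\geq7$, then $|Z_1(E)|^2\geq\sqrt7/5$ by Theorem \ref{MainTheorem}, which suffices. Since $2$ and $3$ are inert, the remaining cases are $N=1$ and $N=5$. The moduli of units of $\Z[\zeta]$ are the powers $\varphi^m$ of the golden ratio.

If $N=5$, then $|Z_1(E)|=\varphi^m/(2\sin\frac\pi5)$ and $|Z_2(E)/Z_1(E)|=\varphi^{-2m-1}$. So $m\geq0$, which suffices. If $N=1$, then $|Z_1(E)|=\varphi^m(5+\sqrt5)/10$ and $|Z_2(E)/Z_1(E)|=\varphi^{-2m-2}$. So $m\geq-1$. If $m=-1$, then $E$ is a semistable direct sum of residue objects, and $|Z_1(E)|\geq1$. This is a contradiction, so $m\geq0$.
\end{proof}

\begin{remark}
By \eqref{ChargeQuintic}, a real class with $c/r=-\frac12$ and $Z_1=0$ has $e/r=\frac14-\frac1{a_1}=-0.02639\ldots$. This is the constant in the inequality conjectured in \cite{TodaQ} and proved in \cite{Xu}. That inequality keeps slope-stable sheaves away from the kernel of the Gepner charge. Corollary \ref{Quintic} says exactly how close the Gepner semistable objects come to this kernel.
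\end{remark}

\begin{remark}\label{FinalRemark}
Two problems are not settled here. First, on a hypersurface of even dimension the functionals $Z_j$ do not see primitive algebraic classes, and we give no explicit bound for those. Second, our inequalities are necessary conditions for the existence of semistable objects, and we do not claim that they are sufficient. In particular, we do not obtain a classification of the Chern characters of stable objects on the quintic in the manner of Dr\'ezet and Le Potier, either at the Gepner point or for slope stability.
\end{remark}

\begin{thebibliography}{LLPZ26}

\bibitem[ALT26]{ALT} A. Aravena, P. Liu and J. Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.

\bibitem[Bay19]{Bay} A. Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. 375 (2019), 1597--1613.

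\bibitem[BMS16]{BMS} A. Bayer, E. Macr\`i and P. Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016), 869--933.

\bibitem[BMT14]{BMT} A. Bayer, E. Macr\`i and Y. Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. 23 (2014), 117--163.

\bibitem[Bog79]{Bog} F. A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR-Izv. 13 (1979), 499--555.

\bibitem[Bri07]{Bri} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007), 317--345.

\bibitem[Dyc11]{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.

\bibitem[Gie79]{Gie} D. Gieseker, \emph{On a theorem of Bogomolov on Chern classes of stable bundles}, Amer. J. Math. 101 (1979), 77--85.

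\bibitem[Li19]{Li19} C. Li, \emph{On stability conditions for the quintic threefold}, Invent. Math. 218 (2019), 301--340.

\bibitem[Li25]{LiReal} C. Li, \emph{A real reduction of stability conditions}, preprint, 2025.

\bibitem[Li26]{Li26} C. Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem[LLPZ26]{LLPZ} C. Li, Z. Liu, A. Perry and X. Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[OAI26]{OAI} OpenAI, \emph{A Gepner stability condition on every smooth quintic threefold}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Orl09]{Orl} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem[Qiu23]{Qiu} Y. Qiu, \emph{Global dimension function on stability conditions and Gepner equations}, Math. Z. 303 (2023).

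\bibitem[Sch50]{Sch} I. J. Schoenberg, \emph{The finite Fourier series and elementary geometry}, Amer. Math. Monthly 57 (1950), 390--404.

\bibitem[Tod14]{TodaMF} Y. Toda, \emph{Gepner type stability conditions on graded matrix factorizations}, Algebr. Geom. 1 (2014), 613--665.

\bibitem[Tod17]{TodaQ} Y. Toda, \emph{Gepner point and strong Bogomolov--Gieseker inequalities for quintic 3-folds}, in Higher Dimensional Algebraic Geometry, Adv. Stud. Pure Math. 74, 2017, 381--405.

\bibitem[Wu26]{Wu} D. Wu, \emph{Construction of stability conditions on some Kuznetsov components}, arXiv:2611.02388.

\bibitem[Xu25]{Xu} C. Xu, \emph{Stronger Bogomolov--Gieseker type inequality on quintic threefold}, arXiv preprint, November 2025.

\end{thebibliography}

\end{document}
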